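\documentclass[onecolumn,secnumarabic,nobibnotes,aps,pra]{revtex4-1}
\usepackage{amssymb,amsmath,bbm}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Clo}{C^{\mathrm{lo}}}
\newcommand{\Cg}{C^{\mathrm{g}}}

\begin{document}

\title{Distributed super dense coding with separated receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider super dense coding from many senders to two receivers who decode by local operations and classical communication. The capacity of this scheme has been open since 2004, even without noise. We prove a coding theorem for arbitrary resource states and covariant channels, which contains the one-receiver rate of Shadman \emph{et al.} as a special case. For unitary encoding and noiseless channels we obtain the exact capacity of every stabilizer state, and of every pure state in which at least one receiver has no more entropy than his senders. For all other pure states we reach at least $7/8$ of the known upper bound. For two senders we determine exactly which pure states beat the classical limit. In particular, the four-qubit $W$ state does, with capacity $5-\frac32\log 3\approx2.62$ bits. We also find exact capacities for families of noisy channels, and a regularized capacity formula for any number of receivers who decode in sequence.
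\end{abstract}

\maketitle

\section{Introduction}

Super dense coding \cite{BW} was extended to several senders by Bose \emph{et al.} \cite{Bose}. Bru\ss\ \emph{et al.} \cite{Bruss04,Bruss06} found its noiseless capacity for many senders (Alices) and one receiver (Bob). Shadman \emph{et al.} \cite{Shadman} extended this result to covariant noise, up to a pre-processing of the resource state.

Much less is known when two Bobs must decode by local operations and classical communication (LOCC). References \cite{Bruss04,Bruss06} derived an upper bound from a Holevo-like inequality of Badzi\c{a}g \emph{et al.} \cite{Badziag}, and showed that the four-qubit GHZ state attains it. Their general lower bound is the rate obtained when the Bobs do not communicate. They left open even whether the four-qubit $W$ state beats the classical limit \cite{Bruss04}. Shadman \emph{et al.} list the two-receiver capacity as an open problem. Later work gave upper bounds for more receivers \cite{Song} and for noisy channels \cite{Das}, and Ref.~\cite{Das} stresses that no achievability proof was available. Hayashi and Wang \cite{HW} solved a different problem, with one sender, in which the locality constraint separates the transmitted system from the other half of a bipartite state.

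Here we prove a coding theorem for two receivers and show that it is optimal for large classes of states. The first Bob decodes part of the information without appreciably disturbing the state, and undoes that part of the encoding. He then measures his systems so as to help the second Bob. Our codes use one-way classical communication, while the matching upper bounds allow two-way communication.

The method builds on earlier ideas. The helping measurement comes from the entanglement of assistance theorem of Smolin, Verstraete and Winter \cite{SVW}; Dutil and Hayden \cite{DH} studied its mixed-state version. The closest precursor of our protocol is Winter's lower bound on the environment-assisted classical capacity \cite{WinterEnv}. There a helper decodes on some channel uses and spends the remaining entanglement on the others. Partial decoding by a relay and cooperating decoders appear in Refs.~\cite{SWV,PDB}. What we add is a coding theorem for distributed dense coding and the capacities that follow from it.

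Section \ref{sec:cap} defines the problem, proves the coding theorem, and applies it to local and joint unitary encoding. Section \ref{sec:pauli} treats Pauli noise and stabilizer states, and Sec.~\ref{sec:ex} gives examples. Section \ref{sec:non} covers non-unitary encoding and more than two receivers. Section \ref{sec:con} summarizes what is solved and what is not. Two proofs are deferred to the Appendix.

\section{Capacity with many senders and two receivers}\label{sec:cap}

All systems are finite dimensional and logarithms have base two. We write $S$ for the von Neumann entropy, $S(X|Y)=S(XY)-S(Y)$, $I$ for mutual information, and $H$ for the Shannon entropy.

There are $k$ Alices, and Alice $j$ holds a system $a_j$ of dimension $d_j$. They form two groups, with composite systems $A_1,A_2$ of dimensions $D_1,D_2$. We put $D_A=D_1D_2$. Group $l$ transmits to Bob $l$, who already holds a system $B_l$. The parties share $n$ copies of a state $\rho$ on $A_1A_2B_1B_2$. As in Ref.~\cite{Shadman}, all noise is described by a completely positive trace preserving (CPTP) map $\Lambda$ on $A_1A_2B_1B_2$. It acts after the encoding, independently on each copy. Within one copy it may be arbitrarily correlated.

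The Alices have independent, uniformly distributed messages. In \emph{local} encoding, each Alice applies a unitary, depending on her message, to her $n$ systems. In \emph{group} encoding, each group acts as a single sender. The Bobs use finitely many rounds of LOCC across the cut $A_1B_1:A_2B_2$. They must identify all messages, with average error tending to zero as $n\to\infty$. The capacities $\Clo\le\Cg$ are the suprema of the total number of message bits per copy. They coincide when each group has one sender. We write $C$ in statements that hold for both.

References \cite{Bruss04,Bruss06} define the capacity as the regularized locally accessible information. By Fano's inequality our lower bounds apply to that quantity, and the upper bounds we use are bounds on that quantity. Our results on $C$ therefore hold for either definition.

We use four published facts.

(F1) \emph{Multiple access coding} \cite{WinterMAC}. Suppose that several senders choose classical inputs $z=(z_1,\dots,z_k)$ and one receiver obtains a state $\tau_z$. For every product distribution $p_z$ there are block codes with independent messages and vanishing average error whose sum rate tends to the Holevo quantity $S(\sum_zp_z\tau_z)-\sum_zp_zS(\tau_z)$.

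(F2) \emph{Entanglement of assistance} \cite{SVW}. For a pure state on $QRF$ and $\epsilon>0$, there are an integer $\nu$ and a measurement on $Q^\nu$, with rank-one elements and outcome $M$, such that $S(R^\nu|M)\ge\nu[\min\{S(R),S(F)\}-\epsilon]$.

(F3) \emph{Gentle measurement} \cite{WinterGentle}. Suppose that a measurement $\{E_m\}$ identifies $m$ from states $\xi_m$ with average error $\epsilon$. Performing it with Kraus operators $\sqrt{E_m}$ and recording the result gives a state within $\sqrt{8\epsilon}+\epsilon$ of $\proj m\otimes\xi_m$, on average, in trace norm. The states may include unmeasured systems and depend on further random variables.

(F4) \emph{Locally accessible information} \cite{Badziag}. For an ensemble of bipartite pure states, the information accessible by LOCC is at most the sum of the two local entropies of the average state, minus the average entropy of entanglement.

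\subsection{Covariant channels}

For each Alice fix $d_j^2$ unitaries on $a_j$ that are orthogonal in the Hilbert--Schmidt inner product. The channel is \emph{covariant} if it commutes with conjugation by each of them. We denote tensor products of these unitaries by $V_x$. Averaging uniformly over those of group $l$ gives the map
\begin{equation}
T_l(\xi)=\frac{\id^{A_l}}{D_l}\otimes\tr_{A_l}\xi. \label{twirl}
\end{equation}
Since $T_l$ commutes with $\Lambda$,
\begin{equation}
\tr_{A_l}\Lambda(\xi)=\tr_{A_l}\Lambda\big(T_l(\xi)\big). \label{nosig}
\end{equation}
Thus no encoding on $A_l$ affects the output state of the other systems. The same holds for $\Lambda^{\otimes n}$.

We first recall the known upper bounds. By Eq.~(\ref{nosig}) and subadditivity, the average output of a code has entropy at most $n[\log D_A+S(B_1B_2)_{\Lambda(\rho)}]$. The Holevo bound gives
\begin{equation}
C\le C_{\rm one}:=\log D_A+S(B_1B_2)_{\Lambda(\rho)}
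-\inf_{n,\Gamma}\frac1nS\Big(\Lambda^{\otimes n}\big(\Gamma(\rho^{\otimes n})\big)\Big), \label{one}
\end{equation}
where $\Gamma$ runs over the allowed encodings. This is the one-receiver formula of Ref.~\cite{Shadman}, applied to blocks.

For a pure state $\psi$ define
\begin{equation}
\Delta=\min\big\{S(B_1B_2),\;S(B_1)+S(B_2)-S(A_1B_1)\big\}. \label{Delta}
\end{equation}
Without noise, every codeword has entanglement $nS(A_1B_1)$, and the average state of Bob $l$ has entropy at most $n[\log D_l+S(B_l)]$. Fact (F4) and Eq.~(\ref{one}) then give the bound of Refs.~\cite{Bruss04,Bruss06},
\begin{equation}
C\le\log D_A+\Delta. \label{upper}
\end{equation}

Our lower bounds start from the following consequence of (F1) and (F2). For pure signal states it is closely related to the bounds of Ref.~\cite{WinterEnv}.

\medskip\noindent
\textbf{Lemma 1.} Suppose that the senders use $N$ copies to encode inputs $z$ with a product distribution $p_z$. Suppose that, after a local operation and a classical message from Bob 1 to Bob 2, they hold systems $Q$ and $R$, respectively, in a state $\tau_z$. With $\tau=\sum_zp_z\tau_z$,
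\begin{equation}
N\,C\ge\min\{S(R)_\tau,S(QR)_\tau\}-\sum_zp_zS(\tau_z). \label{lem1}
\end{equation}

\noindent
\textbf{Proof:} Purify $\tau$ by a system $F$, so that $S(F)=S(QR)$. Repeat the procedure $\nu$ times with independent inputs $Z^\nu$. Bob 1 performs the measurement of (F2) and sends $M$ to Bob 2.

For fixed $z^\nu$, purify $\tau_{z^\nu}$, the product of the $\nu$ signal states, by a system $F'$. The measurement has rank one, so each outcome leaves $R^\nu F'$ in a pure state. By concavity,
\[
S(R^\nu|M)_{z^\nu}=S(F'|M)_{z^\nu}\le S(F')_{z^\nu}=S(\tau_{z^\nu}).
\]
The Holevo quantity available to Bob 2 is therefore
\begin{align*}
I(Z^\nu:MR^\nu)&\ge S(R^\nu|M)-S(R^\nu|MZ^\nu)\\
&\ge\nu\Big[\min\{S(R),S(QR)\}-\epsilon-\sum_zp_zS(\tau_z)\Big].
\end{align*}
Apply (F1) to the channel from $z^\nu$ to $MR^\nu$, which consumes $\nu N$ copies per use, and let $\epsilon\to0$. \hfill$\Box$

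\medskip\noindent
\textbf{Theorem 1.} Let $\rho$ be any state and $\Lambda$ any covariant channel. Let $\{p_u,\Gamma_u\}$ be a finite ensemble of allowed encodings of $A_1^n$, where separate senders choose their maps independently. Let $\Gamma'$ be an allowed encoding of $A_2^n$. Put
\[
\omega_u=\Lambda^{\otimes n}\big((\Gamma_u\otimes\Gamma')(\rho^{\otimes n})\big),\qquad
\bar\omega=\sum_up_u\omega_u.
\]
Then
\begin{equation}
C\ge\log D_A+\frac1n\Big[S(B_1)-S(A_1B_1)+\min\{S(B_2),S(A_1B_1B_2)\}\Big]_{\bar\omega}
-\frac1n\sum_up_uS(\omega_u), \label{main}
\end{equation}
where the systems in the bracket comprise all $n$ copies. The same holds with the labels 1 and 2 exchanged.

\medskip\noindent
\textbf{Proof:} By treating $n$ copies as one we may take $n=1$. Consider the multiple access channel $x\mapsto V_x\bar\omega^{A_1B_1}V_x^\dagger$ of the first group. By Eq.~(\ref{twirl}), its Holevo quantity for uniform inputs is
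\[
\chi=\log D_1+S(B_1)_{\bar\omega}-S(A_1B_1)_{\bar\omega}.
\]
By (F1) it has codes of length $N$ with $K$ message tuples $m$, codewords $x_1(m),\dots,x_N(m)$, error $\epsilon_N\to0$, and $\log K=N\chi+o(N)$.

On copy $i$, the first group applies $\Gamma_{u_i}$ and then $V_{x_i(m)}$. The second group applies $\Gamma'$ and then $V_{y_i}$. The $u_i$ are drawn from $p_u$, the $y_i$ are uniform, and all are independent. The input $z=(m,u^N,y^N)$ thus has a product distribution over the senders. By covariance the output is
\[
\bigotimes_{i=1}^N(V_{x_i(m)}\otimes V_{y_i})\,\omega_{u_i}\,(V_{x_i(m)}\otimes V_{y_i})^\dagger.
\]

Bob 1's part of this state does not depend on $y^N$. Its average over $u^N$ is the code state for $m$. Hence his decoder has error $\epsilon_N$ on average over $z$. He decodes gently, undoes the corresponding $V_{x_i}$, and sends the decoded message to Bob 2. Let $Q=(A_1B_1)^N$, and let $R$ consist of this message and $(A_2B_2)^N$. By (F3), the resulting state is on average within $o(1)$ in trace norm of
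\[
\tau_z=\proj m\otimes\bigotimes_{i=1}^NV_{y_i}\omega_{u_i}V_{y_i}^\dagger.
\]
For these ideal states Eq.~(\ref{twirl}) gives
\begin{align*}
S(R)_\tau&=\log K+N[\log D_2+S(B_2)_{\bar\omega}],\\
S(QR)_\tau&=\log K+N[\log D_2+S(A_1B_1B_2)_{\bar\omega}],\\
\sum_zp_zS(\tau_z)&=N\sum_up_uS(\omega_u).
\end{align*}
In dimension $d$ one has $|S(\xi)-S(\xi')|\le\frac12\|\xi-\xi'\|_1\log d+1$ \cite{Audenaert}. Here $\log d=O(N)$, so the three quantities for the actual states differ from these by $o(N)$. Insert them in Lemma 1, divide by $N$, and let $N\to\infty$. \hfill$\Box$

\medskip
If $A_1$ and $B_1$ are trivial, there is one receiver. For $n=1$, Eq.~(\ref{main}) then becomes $\log D_A+S(B_2)-S(\Lambda(\Gamma'(\rho)))$, the rate of Ref.~\cite{Shadman}.

\subsubsection{Local unitary encoding}

We now specialize to pure states and noiseless channels. The random maps $\Gamma_u$ are useful when both Bobs have more entropy than their senders. Scrambling $A_1$ on a suitable fraction of the copies moves part of the decoding from Bob 1 to Bob 2, and gives the following estimate. It is proved in the Appendix.

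\medskip\noindent
\textbf{Lemma 2.} Let $\psi$ be pure, with $S(A_l)<S(B_l)$ for $l=1,2$, and let the channel be noiseless. Put $\alpha_l=\log D_l$ for local encoding and $\alpha_l=S(A_l)$ for group encoding. Then
\begin{equation}
C\ge\log D_A+\frac34\Delta-\frac18\sum_{l=1}^2\big[\alpha_l-S(A_l)\big]. \label{lem2}
\end{equation}

\medskip\noindent
\textbf{Theorem 2.} Let $\psi$ be pure and the channel noiseless.

(a) If $S(A_1)\ge S(B_1)$ or $S(A_2)\ge S(B_2)$, then
\begin{equation}
\Clo=\Cg=\log D_A+\Delta=\log D_A+S(B_1)+S(B_2)-S(A_1B_1). \label{exact}
\end{equation}

(b) For every $\psi$,
\begin{equation}
\tfrac78(\log D_A+\Delta)\le\Clo\le\Cg\le\log D_A+\Delta. \label{seven}
\end{equation}

\noindent
\textbf{Proof:} (a) By symmetry assume $S(A_2)\ge S(B_2)$. Use Theorem 1 with $n=1$ and with $\Gamma_u$ and $\Gamma'$ equal to the identity. Purity gives $S(\omega_u)=0$ and $S(A_1B_1B_2)=S(A_2)\ge S(B_2)$. So $\Clo$ is at least the last expression in Eq.~(\ref{exact}), which is at least $\log D_A+\Delta$. Equation (\ref{upper}) forces equality throughout.

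(b) Only the case of Lemma 2 remains. There $\alpha_1+\alpha_2=\log D_A$, while
\[
S(A_1)+S(A_2)\ge S(A_1A_2)=S(B_1B_2)\ge\Delta.
\]
Substituting in Eq.~(\ref{lem2}) gives the lower bound. \hfill$\Box$

\medskip
In case (a), neither two-way communication nor unitaries entangling different copies increase the capacity. This case is common. If $\dim A_l=\dim B_l$ for both $l$, it includes at least three quarters of all pure states in the Haar measure. Indeed, the swaps $A_l\leftrightarrow B_l$ produce four disjoint copies of the excluded set, all of the same measure.

\subsubsection{Entangled unitaries within a group}

A state is called \emph{LOCC dense-codeable} if its capacity exceeds the classical limit $\log D_A$ \cite{Bruss04}. We can decide this for every pure state under group encoding, and hence under local encoding when each Bob has one sender.

\medskip\noindent
\textbf{Theorem 3.} Let $\psi$ be pure and the channel noiseless. If $\Delta\le0$, then $\Cg=\log D_A+\Delta$. If $\Delta>0$, then
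\begin{equation}
\tfrac34\Delta\le\Cg-\log D_A\le\Delta. \label{three}
\end{equation}
Thus $\Cg>\log D_A$ if and only if $S(B_1B_2)>0$ and $S(B_1)+S(B_2)>S(A_1B_1)$.

\medskip\noindent
\textbf{Proof:} In the case of Theorem 2(a) the claims are immediate. Otherwise Lemma 2 and Eq.~(\ref{upper}) give Eq.~(\ref{three}) without any assumption on the sign of $\Delta$. This forces $\Delta\ge0$, and gives equality when $\Delta=0$. \hfill$\Box$

\medskip
Joint operations \emph{across} the groups define a different problem. Two Bell pairs on $A_1B_2$ and $A_2B_1$ have $C=2$ by Eq.~(\ref{exact}), whereas swapping $A_1$ and $A_2$ before transmission allows four bits.

\section{Pauli noise and stabilizer states}\label{sec:pauli}

Let the $V_x$ now be tensor products of shift and phase (Weyl) operators, so that $V_xV_w$ equals $V_{x+w}$ up to a phase. A Pauli channel on the transmitted systems has the form
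\begin{equation}
\Lambda(\xi)=\sum_wq_wV_w\xi V_w^\dagger. \label{pauli}
\end{equation}
It is covariant for every joint distribution $q$ of the errors. In this section $\Delta$ always refers to the noiseless state $\psi$.

The capacity (\ref{exact}) is stable under such noise. For the states of Theorem 2(a),
\begin{equation}
\log D_A+\Delta-2H(q)\le C\le\log D_A+\Delta. \label{stable}
\end{equation}
The upper bound holds because the Bobs could apply the noise themselves by LOCC. For the lower bound, repeat the proof of Theorem 2(a). The channel leaves $S(B_1)$ and $S(B_2)$ unchanged, and raises each other entropy in Eq.~(\ref{main}) by an amount between $0$ and $H(q)$.

A \emph{stabilizer state} is a pure state that is the unique state fixed by a commutative group of Weyl operators, with phases, on all the systems. Each party may hold several qudits. For these states no condition on the local entropies is needed.

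\medskip\noindent
\textbf{Theorem 4.} Let $\psi$ be a stabilizer state and $\Lambda$ the channel (\ref{pauli}).

(a) $\Clo\ge\log D_A+\Delta-S(\Lambda(\psi))$. In particular, without noise,
\begin{equation}
\Clo=\Cg=\log D_A+\Delta. \label{stab}
\end{equation}

(b) Suppose that $\Delta=S(B_1B_2)$, and that the noise acts only on a set of senders whose joint reduced state is maximally mixed. Then
\begin{equation}
\Clo=\log D_A+S(B_1B_2)-H(q). \label{stabnoise}
\end{equation}

\noindent
\textbf{Proof:} (a) The projector $\psi$ is the average of the elements of its stabilizer group. Let $G_1$ be the subgroup supported on $A_1B_1$. The partial trace over $A_2B_2$ removes all other elements, so $\psi^{A_1B_1}$ is maximally mixed on a joint eigenspace of $G_1$. Weyl operators permute these eigenspaces. Denote their projectors by $P_\sigma$, and let $\sigma(z)$ label the one containing $V_z\ket\psi$. It depends only on the part of $z$ that acts on $A_1$.

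The reduced states of the vectors $V_z\ket\psi$ on $A_1B_1$ are equal when their labels agree and orthogonal otherwise. For uniform $z$ their average is $\id/D_1\otimes\psi^{B_1}$. Hence
\begin{equation}
H(\sigma)=\log D_1+S(B_1)-S(A_1B_1). \label{synd}
\end{equation}

Let the Alices apply a uniformly random $V_z$ to one copy. Bob 1 measures $\{P_\sigma\}$ and sends the result to Bob 2. With $Q=A_1B_1$ and $R=(\sigma,A_2B_2)$, they hold
\[
\tau_z=\sum_wq_w\proj{\sigma(z+w)}\otimes V_{z+w}\psi V_{z+w}^\dagger.
\]
This is the image of the channel output under the isometry $\sum_\sigma\ket\sigma\otimes P_\sigma$. Therefore $S(\tau_z)=S(\Lambda(\psi))$ and $S(QR)_\tau=\log D_A+S(B_1B_2)$. In the average state, $z+w$ is uniform, so its parts on $A_1$ and $A_2$ are independent. With Eq.~(\ref{synd}) this gives
\[
S(R)_\tau=H(\sigma)+\log D_2+S(B_2)=\log D_A+S(B_1)+S(B_2)-S(A_1B_1).
\]
Lemma 1 proves the lower bound, and Eq.~(\ref{upper}) then gives Eq.~(\ref{stab}).

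(b) After any local unitary encoding $U$ of $n$ copies, the noisy systems are still maximally mixed. The vectors $V_{w^n}U\ket\psi^{\otimes n}$ belonging to different errors on these systems are therefore orthonormal. So every output has entropy $nH(q)$, and the bound (\ref{one}) equals the lower bound of part (a). \hfill$\Box$

\section{Examples}\label{sec:ex}

In the examples both groups are nonempty, and $h$ is the binary entropy.

\subsection{Symmetric states and the $W$ state}

Let each of the $k+2$ parties hold one qudit of a permutation symmetric pure state. Let $S_m$ be the entropy of $m$ qudits. Strong subadditivity makes $S_m$ concave in $m$, and purity gives $S_{k+1}=S_1$. Hence $S_m\ge S_1$ for $1\le m\le k+1$, and Theorem 2(a) always applies. With $k_1$ Alices in the first group, the noiseless capacity is
\begin{equation}
C=k\log d+2S_1-S_{k_1+1}. \label{sym}
\end{equation}
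This covers all Dicke states.

For $\ket W=\frac12(\ket{1000}+\ket{0100}+\ket{0010}+\ket{0001})$ we have $S_1=h(\frac14)$ and $S_2=1$. Thus
\begin{equation}
C=1+2h(\tfrac14)=5-\tfrac32\log3\approx2.62. \label{W}
\end{equation}
The classical limit is $2$, so the $W$ state is LOCC dense-codeable. This answers the question of Ref.~\cite{Bruss04}, whose lower bound gives $2h(\frac14)\approx1.62$. By Eq.~(\ref{stable}), the advantage survives all Pauli noise with $H(q)\le0.31$.

\subsection{GHZ states and covariant noise}

Let $\ket\psi=\sum_i\sqrt{p_i}\ket{i\dots i}$, and let an arbitrary covariant channel act on $A_2$ alone. Apply Theorem 1 with $\Gamma_u$ equal to the identity and $\Gamma'$ arbitrary. The state of $A_1B_1B_2$ is unchanged, so the bracket in Eq.~(\ref{main}) equals $nH(p)=nS(B_1B_2)_\psi$. In Eq.~(\ref{one}), unitaries on $A_1$ commute with the channel and do not change the output entropy. The two bounds therefore coincide, and $C=C_{\rm one}$. Separating the receivers costs nothing here.

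The qubit GHZ state is a stabilizer state with $\Delta=S(B_1B_2)=1$. For arbitrary Pauli noise on any one sender, Theorem 4(b) gives
\begin{equation}
\Clo=k+1-H(q). \label{ghz}
\end{equation}

\subsection{A six-qubit state and correlated Pauli noise}

Let $A_1$ and $A_2$ be qubits. Let $B_1$ consist of qubits $1,2$ and $B_2$ of qubits $3,4$. Take the state stabilized by
\[
X_1X_2X_3X_4,\quad Z_1Z_2Z_3Z_4,\quad X_{A_1}X_1X_2,\quad Z_{A_1}Z_1Z_3,\quad X_{A_2}X_1X_3,\quad Z_{A_2}Z_1Z_2.
\]
No nontrivial stabilizer is supported on $A_1A_2$, on $B_1$, or on $B_2$. Exactly one is supported on $A_1B_1$. Hence $S(A_l)=1$ and $S(B_l)=S(B_1B_2)=S(A_1B_1)=\Delta=2$.

This state lies outside Theorem 2(a), but Theorem 4(b) applies. For arbitrarily correlated Pauli noise on both transmitted qubits,
\begin{equation}
C=4-H(q). \label{six}
\end{equation}
Table \ref{tab} collects the results.

\begin{table}[h]
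\begin{tabular}{|l|l|l|}\hline
Resource state & Channel & Capacity $\Clo$\\ \hline\hline
Pure, $S(A_l)\ge S(B_l)$ for some $l$ & noiseless & Eq.~(\ref{exact})\\
Pure and permutation symmetric & noiseless & Eq.~(\ref{sym})\\
Any stabilizer state & noiseless & Eq.~(\ref{stab})\\
Any other pure state & noiseless & within a factor $7/8$, Eq.~(\ref{seven})\\
Generalized GHZ state & covariant, on one group & $C_{\rm one}$, Eq.~(\ref{one})\\
Qubit GHZ state & Pauli, on one sender & Eq.~(\ref{ghz})\\
Six-qubit state above & correlated Pauli & Eq.~(\ref{six})\\ \hline
\end{tabular}
\caption{Capacities for unitary encoding and two receivers with two-way LOCC.}\label{tab}
\end{table}

\section{Non-unitary encoding and more receivers}\label{sec:non}

The proof of Theorem 1 does not use unitarity of $\Gamma_u$ or $\Gamma'$. It therefore also holds when the senders may encode with CPTP maps.

An exact formula for all states and covariant channels is possible if each Bob must decode his own messages in turn. Let there be $r$ groups and $r$ Bobs, with $D_A=D_1\cdots D_r$. Bob $l$ receives the classical outcomes $M_{<l}=(M_1,\dots,M_{l-1})$ of his predecessors. He performs a measurement, which may depend on them, and obtains $M_l$. From $M_1,\dots,M_l$ he must identify the messages of group $l$. Let $C_{\rm seq}$ be the supremum of the achievable sum rates.

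\medskip\noindent
\textbf{Theorem 5.} Fix the class of encodings to be local or group, and unitary or CPTP. For every state $\rho$ and covariant channel $\Lambda$,
\begin{equation}
C_{\rm seq}=\log D_A-\inf\frac1n\sum_{l=1}^rS(A_l^n|B_l^nM_{<l}). \label{seq}
\end{equation}
The infimum runs over $n$, over pre-processings $\Gamma$ of $n$ copies in the chosen class, and over successive measurements as above. The measurements are applied to $\omega=\Lambda^{\otimes n}(\Gamma(\rho^{\otimes n}))$, and the $l$th term is evaluated before Bob $l$ measures.

\medskip
The proof is in the Appendix. It shows that, for any number of receivers, a fixed pre-processing followed by the local unitaries $V_x$ is optimal. Taking $r=n=1$ in Eq.~(\ref{seq}) gives the unitary and non-unitary formulas of Ref.~\cite{Shadman}. The infimum over $n$ cannot be dropped in general, since collective pre-processing helps even for one receiver \cite{collective}. This is connected with the non-additivity of the entanglement of purification \cite{HP,KG}.

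For two receivers, unitary encoding and no noise, Eq.~(\ref{seq}) can be evaluated for \emph{every} pure state:
\begin{equation}
C_{\rm seq}=\log D_A+S(B_1)-S(A_1B_1)+\min\{S(A_2),S(B_2)\}.
\end{equation}
Indeed, the first term of the sum does not depend on the unitaries. For the second, $-S(X|Y)\le\min\{S(X),S(Y)\}$ and concavity give $-S(A_2^n|B_2^nM_1)\le n\min\{S(A_2),S(B_2)\}$. A rank-one measurement on $(A_1B_1)^n$ leaves $(A_2B_2)^n$ pure, so (F2) attains this bound asymptotically.

\section{Conclusion}\label{sec:con}

We have proved a coding theorem for distributed super dense coding with two separated receivers and covariant noise. For noiseless channels and unitary encoding, the upper bound of Bru\ss\ \emph{et al.} is the capacity of all stabilizer states and of all pure states with $S(A_l)\ge S(B_l)$ for some $l$. At least $7/8$ of this bound is achievable for every pure state. Under group encoding, the bound decides exactly which pure states are LOCC dense-codeable. We also found exact capacities for several noisy families, and extended the formula of Shadman \emph{et al.} to any number of receivers decoding in sequence.

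The two-way LOCC problem is not completely solved. For general pure states with $S(A_l)<S(B_l)$ on both sides, we do not know whether the bound (\ref{upper}) is attained. For general mixed states and noisy channels we have only bounds on the two-way capacity. The sequential formula (\ref{seq}) is exact, but in general it still requires an optimization over arbitrarily many copies.

\section*{Appendix}

\noindent
\textbf{Proof of Lemma 2:} We first construct an ensemble of allowed unitaries on $n'$ copies of $A_1$ whose average state satisfies
\begin{equation}
S(A_1^{n'}F^{n'})=n'[\alpha_1+S(F)_\psi]+o(n'),\qquad F=B_1\ \text{or}\ B_1B_2. \label{scr}
\end{equation}
For local encoding, uniformly random $V_x$ do this by Eq.~(\ref{twirl}).

For group encoding we use a construction of Hsieh, Devetak and Winter \cite{HDW}. Let $\Pi_\kappa$ be the spectral projectors of $(\psi^{A_1})^{\otimes n'}$. There are at most $(n'+1)^{D_1}$ of them. Apply $\bigoplus_\kappa\pm W_\kappa$, where $W_\kappa$ is a Weyl operator on the range of $\Pi_\kappa$, and all signs and operators are independent and uniform. The average map is
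\[
\xi\longmapsto\sum_\kappa\frac{\Pi_\kappa}{\tr\Pi_\kappa}\otimes\tr_{A_1^{n'}}(\Pi_\kappa\xi).
\]
Applied to $\psi^{\otimes n'}$, it preserves the reduced states of $A_1^{n'}$ and $F^{n'}$. It prepares $A_1^{n'}$ from $\kappa$ alone, so the remaining mutual information is at most $D_1\log(n'+1)$. This proves Eq.~(\ref{scr}).

Now fix $\lambda\in[0,1]$. Let $\Gamma_u$ leave $\lfloor\lambda n\rfloor$ copies untouched and scramble the others as above. Let $\Gamma'$ be the identity. Every $\omega_u$ is pure, and as $n\to\infty$,
\begin{align*}
\tfrac1nS(A_1B_1)_{\bar\omega}&\to\lambda S(A_1B_1)+(1-\lambda)[\alpha_1+S(B_1)],\\
\tfrac1nS(A_1B_1B_2)_{\bar\omega}&\to\lambda S(A_2)+(1-\lambda)[\alpha_1+S(B_1B_2)].
\end{align*}
Here and below, entropies without a subscript refer to $\psi$. Define
\[
t=\alpha_1+S(B_1)-S(A_1B_1),\qquad v=\alpha_1+S(B_1B_2)-S(B_2),\qquad g=S(B_2)-S(A_2).
\]
By hypothesis $g>0$. Subadditivity, $\alpha_1\ge S(A_1)$ and $S(A_2)=S(A_1B_1B_2)$ give $t\ge0$ and $v+g\ge0$. Theorem 1 yields $C-\log D_A\ge f(\lambda)$, where
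\[
f(\lambda)=S(B_2)-\alpha_1+\lambda t+\min\{0,(1-\lambda)v-\lambda g\}.
\]
With $\mu=\min\{t,v\}$ we have
\[
\Delta=S(B_2)-\alpha_1+\mu,\qquad 0\le\mu+g=\Delta+\alpha_1-S(A_2).
\]

If $v\le0$, then $\mu=v$ and $f(0)=\Delta$. If $v>0$, take $\lambda=v/(v+g)$, for which the last term of $f$ vanishes. The product $tv/(v+g)$ is nondecreasing in both $t$ and $v$, so
\[
\Delta-f(\lambda)=\mu-\frac{tv}{v+g}\le\mu-\frac{\mu^2}{\mu+g}=\frac{\mu g}{\mu+g}\le\frac{\mu+g}{4}.
\]
In both cases
\[
C-\log D_A\ge\tfrac34\Delta-\tfrac14[\alpha_1-S(A_2)].
\]
Since $S(A_1B_1)=S(A_2B_2)$, the quantity $\Delta$ is symmetric under $1\leftrightarrow2$. The same bound therefore holds with $\alpha_2-S(A_1)$ in the bracket. The mean of the two bounds is Eq.~(\ref{lem2}). \hfill$\Box$

\bigskip\noindent
\textbf{Proof of Theorem 5:} We first prove the upper bound. Take a code of length $n$, and omit the superscript $n$ on the systems. Let $W_l$ denote the messages of group $l$ and $R_l$ their total rate. Let $W$ denote all messages, $W'$ those of the other groups, and put $Y_l=B_lM_{<l}$. Fano's inequality, data processing and the independence of the messages give
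\begin{align*}
nR_l-o(n)&\le I(W_l:A_lY_l|W')=S(A_lY_l|W')-S(A_lY_l|W)\\
&\le n\log D_l+S(Y_l|W')-S(A_lY_l|W).
\end{align*}
The system $Y_l$ is obtained from output systems other than $A_l$. By Eq.~(\ref{nosig}) its state does not depend on $W_l$, so $S(Y_l|W')=S(Y_l|W)$. Summing over $l$,
\[
n\sum_lR_l-o(n)\le n\log D_A-\sum_lS(A_l|B_lM_{<l}W).
\]
Each value of $W$ fixes one allowed encoding $\Gamma$. The last sum is thus an average of sums admitted in the infimum of Eq.~(\ref{seq}). This proves the upper bound.

For achievability, fix $n$, $\Gamma$ and the measurements, and treat $n$ copies as one. Let $\theta_l$ be the state of $A_lB_lM_{<l}$ obtained from $\omega$ by the first $l-1$ measurements. For uniform inputs, the channel $x\mapsto V_x\theta_lV_x^\dagger$ of group $l$ has Holevo quantity $\log D_l-S(A_l|B_lM_{<l})$. Choose codes of length $N$ approaching this rate by (F1). The senders apply $\Gamma$ to every copy, followed by the $V_x$ of their codewords. By covariance, the Bobs receive $\omega^{\otimes N}$ conjugated by these unitaries.

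Each Bob in turn decodes gently, undoes the $V_x$ of his group, and performs his fixed measurement on every copy. Suppose that the first $l-1$ Bobs have done this without error or disturbance. Their measurements commute with the unitaries of the remaining groups. Bob $l$ then holds exactly $\theta_l^{\otimes N}$ conjugated by his group's codeword, and decodes it with vanishing average error. By (F3), his step changes the joint state from the ideal one by $o(1)$ in average trace norm. The $r$ deviations add, so the total error tends to zero. The sum of the rates approaches the expression in Eq.~(\ref{seq}). \hfill$\Box$

\end{document}
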